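\documentclass[11pt,a4paper]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{On the stability of randomized broadcasting with upload constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a network of $n$ peers that must all receive a Poisson stream of packets. Each peer has a finite upload capacity and can only send to its neighbors in a given overlay. At every transmission opportunity it chooses a neighbor and forwards a random packet that this neighbor lacks. Massouli\'e, Twigg, Gkantsidis and Rodriguez proved in 2007 that choosing the \emph{most deprived} neighbor achieves the broadcast capacity $\lambda^*$ on a complete overlay, and left general overlays open. We show that (i) this rule can be unstable at rates of order $\lambda^*/n$, even with out-degrees at most three, so that up to a constant it guarantees no more than any non-idling rule, (ii) the same loss occurs, with equal capacities, for every rule that never favors a less deprived neighbor, and (iii) a rule based on counters exchanged between neighbors achieves $\lambda^*$ on every overlay, without coding and without spanning trees. The proofs follow the least helped or the most lagging part of the network, and use that random choices from a large backlog rarely coincide.
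\end{abstract}

\section{Introduction}

In peer-to-peer live streaming, a source produces packets that all users must receive, and the users supply the bandwidth by uploading copies to each other. The largest sustainable rate, $\lambda^*$, can be achieved by packing spanning trees~\cite{Edmonds}. Trees are costly to compute and maintain, however, and much of the literature looks for local rules that do equally well.

Our starting point is a pair of results of Massouli\'e et al.~\cite{MTGR,MT}. When every \emph{link} has its own capacity, forwarding a uniformly random useful packet on each link achieves $\lambda^*$ on any graph. When the capacities belong to the \emph{peers}, a peer must also decide whom to serve. For this case they proposed to serve the most deprived neighbor, that is, the one that lacks the largest number of the peer's packets, and they proved that this achieves $\lambda^*$ if the overlay is complete. Whether it does so on an arbitrary overlay was left open, and to our knowledge has remained so. In this paper we answer the question, and we then show how the choice of neighbor can be repaired.

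Our arguments have parallels in the analysis of redundancy-$d$ queues by Anton, Ayesta, Jonckheere and Verloop~\cite{AAJV}, who make two observations. First, under Processor Sharing with identical copies, the queues equalize and then move at the pace of the server that gets no help from the others. The system is then no more stable than if every copy had to be served. Second, under Random Order of Service, servers that draw from long queues almost never pick the same job, so that the most loaded server drains. In a broadcast network, the alternative links into a peer play the role of redundant copies. The first observation resembles our instability results. An analogue of the second appears twice, with opposite effects: it sustains the overload under the most-deprived rule, and it removes the overload under the repaired rule.

\subsection{Main contributions}

Table~\ref{tab:summary} gives an overview. Here $n$ is the number of peers and $\lambda$ is the rate of the stream.

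\begin{table}[h]
\caption{Summary of stability conditions}\label{tab:summary}
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Neighbor rule} & \textbf{Overlay} & \textbf{Result}\\
\hline
non-idling & any & stable if $\lambda<\lambda^*/(n-1)$ (Prop.~\ref{prop:suff})\\
\hline
monotone & $G_k$, equal capacities & unstable if $480\lambda^*/(n-1)\le\lambda\le\lambda^*$ (Prop.~\ref{prop:mono})\\
\hline
most deprived & $G'_k$, out-degrees $\le 3$ & unstable if $480\lambda^*/(n+3)\le\lambda\le\lambda^*$ (Prop.~\ref{prop:sparse})\\
\hline
counters & any & stable if $\lambda<\lambda^*$ (Prop.~\ref{prop:counter})\\
\hline
\end{tabular}
\end{center}
\end{table}

The answer to the open question is negative, and the first two rows determine the size of the failure: the fraction of $\lambda^*$ that the most-deprived rule guarantees on $n$ peers is $\Theta(1/n)$. The counterexample is acyclic and its peers all have the same capacity. It applies to every \emph{monotone} rule, meaning one that never gives a less deprived neighbor a higher chance than a more deprived one. It also survives network coding.

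Large degrees are not the cause. On an overlay with out-degrees at most three, the most-deprived rule again loses a factor of order $n$, whereas choosing a neighbor blindly loses at most a factor two.

Finally, random packet selection itself need not be abandoned. We give a neighbor rule under which it achieves $\lambda^*$ on every overlay. A peer keeps one counter per peer that it can reach, and reads only the counters of its neighbors. It needs to know neither $\lambda$ nor any capacity.

Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:model} introduces the model. Sections~\ref{sec:nonidling} to~\ref{sec:counter} treat the four rows of Table~\ref{tab:summary} in order, and Section~\ref{sec:conclusion} concludes. All proofs are in the Appendix.

\section{Related work}\label{sec:related}

The closest work is~\cite{MTGR,MT}, from which we take the model and the most-deprived rule. Besides complete overlays, \cite{MT} treats neighborhoods that are adapted dynamically, and several sources. Bonald et al.~\cite{BMMPT} compare rate and delay for a range of peer and packet selection rules.

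Other algorithms achieve the capacity on more general graphs by other means. Ho and Viswanathan~\cite{HV} extend the backpressure algorithm of Tassiulas and Ephremides~\cite{TE} with one virtual queue per destination, and rely on network coding to deliver the data. Sinha et al.~\cite{SPLM} avoid coding on acyclic graphs by delivering packets in order. For graphs with cycles, Sinha, Paschos and Modiano~\cite{SPM} use queues indexed by subsets of nodes, and Sinha and Modiano~\cite{SM} compute a minimum-weight spanning tree for each packet.

Our counter rule combines the link weights of~\cite{HV} with the packet selection of~\cite{MTGR}. The weighted maximum over sets of peers that we use to analyze it goes back to~\cite{MTGR}. To our knowledge, the combination is the first algorithm shown to achieve $\lambda^*$ on every overlay with one-hop information, a polynomial number of counters and no coding.

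That greedy rules can destabilize a subcritical multi-hop network is known for queues with routing; see Rybko and Stolyar~\cite{RS} and Bramson, D'Auria and Walton~\cite{BDW}. Their examples rely on oscillations. In ours, the overload is steady.

\section{Description of the model}\label{sec:model}

The overlay is a directed graph on a set $V$ of $n\geq2$ peers, all reachable from a source $s\in V$. We write $\Gamma(x)$ for the set of out-neighbors of $x$ and $d_x=|\Gamma(x)|$. Packets arrive at $s$ according to a Poisson process of rate $\lambda>0$. Peer $x$ has an upload capacity $c_x>0$, modeled by an independent Poisson clock $N_x$ of rate $c_x$.

Let $P_x(t)$ be the set of packets held by $x$ at time $t$. We write
\[
X_{xy}=|P_x\setminus P_y| \qquad\text{and}\qquad Q_y=|P_s\setminus P_y|
\]
for the deprivation of $y$ relative to $x$ and for the backlog of $y$. When the clock of $x$ ticks, $x$ selects a neighbor $y\in\Gamma(x)$ with a probability $p_{xy}$ that may depend on the state. If $X_{xy}>0$, a packet chosen uniformly from $P_x\setminus P_y$ is copied to $y$ at once. We call this a \emph{delivery}.

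\begin{definition}
A neighbor rule is \emph{non-idling} if $x$ selects a neighbor with $X_{xy}>0$ whenever there is one. It is \emph{monotone} if $X_{xy}<X_{xy'}$ implies $p_{xy}\le p_{xy'}$.
\end{definition}

The \emph{most-deprived} rule selects a maximizer of $X_{xy}$, with arbitrary tie-breaking. It is both non-idling and monotone. So are the rule with $p_{xy}$ proportional to $X_{xy}$ and the uniform choice among neighbors with $X_{xy}>0$. The \emph{blind} rule, $p_{xy}=1/d_x$, is monotone. In our counterexamples the source has a single neighbor, so it is immaterial whether it gives priority to fresh packets.

The state lists, for each set $S$ with $s\in S\neq V$, the number of packets held by exactly the peers in $S$. This is a Markov chain with bounded rates. For each rule that we consider, the empty state can be reached from every state, so the chain is irreducible on the states reachable from the empty one. We call the system \emph{stable} if this chain is positive recurrent and \emph{unstable} if it is transient. In the latter case $\sum_yQ_y(t)\to\infty$ almost surely.

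A \emph{split} is a family of link rates $c_{xy}\ge0$ with $\sum_yc_{xy}\le c_x$. The broadcast capacity is
\begin{equation}\label{eq:cap}
\lambda^*=\max_{\text{splits}}\ \min_{S:\,s\in S\ne V}\ \sum_{x\in S,\,y\notin S}c_{xy}.
\end{equation}
No rule is stable for $\lambda>\lambda^*$, since the stationary delivery rates form a split and every packet has to cross every cut. On an acyclic overlay, the minimum in~\eqref{eq:cap} equals the smallest total rate into a peer other than $s$. To see this, consider the first peer outside $S$ in a topological order.

\section{Non-idling rules}\label{sec:nonidling}

We begin with two guarantees that require nothing beyond non-idling. They are the benchmarks for the next two sections.

\begin{proposition}\label{prop:suff}
Under any non-idling rule, the system is stable if
\begin{itemize}
\item[(i)] $\lambda<\lambda^*/(n-1)$, or
\item[(ii)] $\lambda<c_x/d_x$ for every peer $x$ with $d_x\ge1$.
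\end{itemize}
\end{proposition}

Condition~(ii) says that each peer could upload every packet to all its neighbors, as if no other peer helped. It is the counterpart of the condition $\rho<1/d$ in~\cite{AAJV}. On a tree it reads $\lambda<\lambda^*$, so every non-idling rule is optimal there.

\section{Monotone rules and equal capacities}\label{sec:mono}

For $k\ge2$, the overlay $G_k$ of Figure~\ref{fig:Gk} has $n=4k+1$ peers, all of capacity one. Its links are of two kinds.
\begin{itemize}
\item The \emph{backbone} consists of $s\to u$, $u\to z$, $u\to h$ and $z\to w$, a binary tree with root $w$ and leaves $v_1,\dots,v_k$, and a binary tree with root $h$ and leaves $y_1,\dots,y_k$. In a binary tree, every internal peer has exactly two children.
\item The \emph{shortcuts} are $u\to v_i$ and $z\to y_i$, for $i=1,\dots,k$.
\end{itemize}
We refer to $z$ and $h$ as the \emph{relays}. The backbone carries rate $1/2$, and both relays are fed by $u$ alone. Hence $\lambda^*=1/2$.

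\begin{figure}[h]
\centering
\begin{tikzpicture}[>=stealth,p/.style={circle,draw,minimum size=7mm,inner sep=0pt}]
\node[p] (s) at (0,0) {$s$};
\node[p] (u) at (1.7,0) {$u$};
\node[p] (z) at (3.6,0) {$z$};
\node[p] (w) at (5.5,0) {$w$};
\node[p] (h) at (3.6,-1.4) {$h$};
\node[draw] (V) at (8.5,0) {$v_1,\dots,v_k$};
\node[draw] (Y) at (8.5,-1.4) {$y_1,\dots,y_k$};
\draw[->] (s)--(u); \draw[->] (u)--(z); \draw[->] (u)--(h); \draw[->] (z)--(w);
\draw[->,double] (w)--(V); \draw[->,double] (h)--(Y);
\draw[->,dashed] (u) to[bend left=22] (V);
\draw[->,dashed] (z)--(Y);
\end{tikzpicture}
\caption{The overlay $G_k$. A double arrow is a binary tree and a dashed arrow is a set of $k$ shortcuts.}\label{fig:Gk}
\end{figure}

\begin{proposition}\label{prop:mono}
Let $k>120$ and $60/k\le\lambda\le1/2$. Under any monotone rule, the system on $G_k$ is unstable. With positive probability, $\limsup_{t\to\infty}|P_z(t)|/t\le20/k$.
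\end{proposition}

By Proposition~\ref{prop:suff}(ii), the most-deprived rule is stable on the backbone alone for all $\lambda<1/2$, and on $G_k$ for $\lambda<1/(k+2)$. Adding the redundant links therefore lowers the sustainable rate, up to a constant, to that of a system in which every link carries every packet.

\subsection{Intuition behind the instability and its proof}

Suppose that the relays are far behind $u$. They receive random packets from a large pool, so their collections hardly overlap. The leaves $y_i$ are fed by $h$, and hence they lack most of what $z$ holds. To $z$ they look as deprived as $w$, so $z$ spreads its capacity over $k+1$ neighbors and $w$ receives little. The leaves $v_i$ are fed by $w$, and so they look to $u$ as deprived as the relays. Then $u$ also spreads its capacity, and the relays fall further behind.

No transmission is idle in this regime. The loss arises because a packet sent over a shortcut serves one peer, whereas a packet sent to a relay could serve a whole tree. As in~\cite{AAJV}, we do not follow all queues, but only the least helped ones. At any time, half of the leaves have received little over their shortcuts, and a monotone rule does not let a backbone peer pull far ahead of them.

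\subsection{Proof of instability}\label{sec:monoproof}

Let $R$ be large. We start from the state in which $s$ and $u$ hold $\lceil\lambda R\rceil$ packets and the other peers hold none. This state is reachable from the empty one. Put $\tau=t+R$ and
\[
A=|P_u|,\qquad Z=|P_z|,\qquad H=|P_h|,\qquad W=|P_w|,\qquad I=|P_z\cap P_h|.
\]
These counts include packets that have reached all peers, so they are nondecreasing in $t$. Given $\epsilon>0$, we call a process $M$ \emph{small} if $|M(t)|\le\epsilon\tau$ for all $t\ge0$. We always take $R\ge1/\epsilon$.

\begin{lemma}\label{lem:doob}
A martingale with $\E M(t)^2\le\gamma t$ for all $t$ is small with probability at least $1-4\gamma/(\epsilon^2R)$.
\end{lemma}

For a delivery to a relay, let $\pi$ be the conditional probability, given the past, the sender and the receiver, that the packet is already held by the other relay. Then
\[
M_I(t)=I(t)-\sum_{\text{deliveries to $z$ or $h$ in }[0,t]}\pi
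\]
is a martingale with $\E M_I(t)^2\le\E[Z(t)+H(t)]$. We call a delivery to $z$, to $h$ or to $w$ \emph{exceptional} if just before it, respectively,
\begin{equation}\label{eq:exc}
Z>W+2N_u/k,\qquad H>W+2N_u/k,\qquad W>I+2N_z/k.
\end{equation}
Let $\cE$ be the event that the following martingales are all small: the compensated arrival process, the compensated clocks, $M_I$, and the three compensated counts of exceptional deliveries. By Lemma~\ref{lem:doob}, $\mathbb P(\cE)\to1$ as $R\to\infty$.

The next lemma shows that a relay cannot get far ahead of the overlap $I$.

\begin{lemma}\label{lem:gap}
Under any monotone rule and with $\epsilon=1/(6k)$, on $\cE$ we have for all $t$
\[
A\ge(\lambda-5\epsilon)\tau\qquad\text{and}\qquad \max(Z,H)\le I+9\tau/k.
\]
\end{lemma}

Random packet selection, in turn, keeps the overlap small. We state this in a form that also serves in Section~\ref{sec:sparse}.

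\begin{lemma}\label{lem:overlap}
Let $\epsilon\le1/k$ and $Z(0)=H(0)=0$. Consider a sample path on which $M_I$ is small and, for all $t$, every in-neighbor of a relay holds at least $56\tau/k$ packets and $\max(Z,H)\le I+9\tau/k$. Then $\max(Z,H)\le20\tau/k$ for all $t$.
\end{lemma}

For $\lambda\ge60/k$, the two lemmas give $Q_z\ge A-Z\ge36\tau/k$ for all $t$ on $\cE$. With positive probability the system thus never empties, which is Proposition~\ref{prop:mono}.

\begin{remark}[Two-way links]
Make every link of $G_k$ two-way, and suppose that the leaves $v_i$ and $y_i$ do not upload. Every other peer except $s$ then holds a subset of the packets of its backbone parent. No reverse link is ever used, and the proof applies unchanged.
\end{remark}

\begin{remark}[Network coding]
Let $P_x$ be a vector space over a field with $q$ elements, let $X_{xy}=\dim(P_x+P_y)-\dim P_y$, and let $x$ send a uniform vector of $P_x\setminus P_y$. The bound $\dim P_z\le20\tau/k$ still holds on $\cE$. Indeed, the proof of Lemma~\ref{lem:gap} holds with dimensions in place of cardinalities, where~\eqref{eq:y} follows from the modular law. In the proof of Lemma~\ref{lem:overlap}, $I$ increases only if the vector lies in $P_z+P_h$. This has probability at most $q^{Z+H-I-A}\le q^{-27\tau/k}\le1/4$.
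\end{remark}

\section{Most-deprived rule and bounded out-degrees}\label{sec:sparse}

With equal capacities, Proposition~\ref{prop:suff}(ii) shows that a large loss requires large degrees. With unequal capacities it does not. The overlay $G'_k$ is obtained by splitting each of $u$ and $z$ into $k$ slow peers. It has $n=8k-3$ peers and consists of
\begin{itemize}
\item the link $s\to u$;
\item four binary trees, with roots $u$, $z$, $w$, $h$ and leaves $u_i$, $z_i$, $v_i$, $y_i$ respectively, $i=1,\dots,k$;
\item links from each $u_i$ to $z$, $h$ and $v_i$, and from each $z_i$ to $w$ and $y_i$.
\end{itemize}
The capacities are $c_s=2$, $c_{u_i}=2/k$ and $c_{z_i}=1/k$, and $4$ for all other peers. The overlay is acyclic and its out-degrees are at most three. If each $u_i$ divides its capacity between the relays and each $z_i$ serves only $w$, then every peer can be fed at rate one. Since $w$ cannot be fed faster, $\lambda^*=1$.

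\begin{proposition}\label{prop:sparse}
Let $k>60$. On $G'_k$, the most-deprived rule is unstable for $60/k\le\lambda\le1$. The blind rule is stable for $\lambda<1/2$.
\end{proposition}

The statement on the blind rule is a special case of the result of~\cite{MTGR} for link capacities. We include a short proof for completeness.

\subsection{Intuition behind the instability and its proof}

The feedback loop is that of Section~\ref{sec:mono}. The difference is that a slow peer can give its leaf only of order $t/k$ packets by time $t$. This is too little to close the leaf's deficit, so a single leaf can absorb the attention of the peer. The blind rule escapes the loop because it reserves a fixed share for each link.

\subsection{Proof of instability}

We keep the notation of Section~\ref{sec:monoproof}. Initially, $s$ and all peers in the tree of $u$ hold the same $\lceil\lambda R\rceil$ packets, and the others hold none. Let $\cE'$ be the event that the compensated arrival process, the compensated clocks and $M_I$ are small. We first check that the trees of $u$ and $z$ add a negligible lag.

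\begin{lemma}\label{lem:lag}
There is a constant $C_k$, depending only on the overlay, such that on $\cE'$, for all $t$ and $i$,
\[
|P_u\setminus P_{u_i}|\le C_k\epsilon\tau\qquad\text{and}\qquad|P_z\setminus P_{z_i}|\le C_k\epsilon\tau.
\]
\end{lemma}

\begin{lemma}\label{lem:gap2}
Let $60/k\le\lambda\le1$ and let $\epsilon$ be small enough, depending only on the overlay. Under the most-deprived rule, the hypotheses of Lemma~\ref{lem:overlap} hold on $\cE'$.
\end{lemma}

Instability now follows exactly as for $G_k$.

\section{Counter rule and arbitrary overlays}\label{sec:counter}

Let $\cR(x)$ be the set of peers other than $s$ that are reachable from $x$, where $x$ counts as reachable from itself. These sets can be computed once, by repeatedly merging the sets of out-neighbors. Peer $x$ keeps a counter $q_x^d$ for each $d\in\cR(x)$, with $q_d^d=0$. We think of $q_x^d$ as a number of tokens destined for $d$. Define
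\[
\omega_{xy}=\sum_{d\in\cR(y)}(q_x^d-q_y^d)^+,\qquad \omega_x=\max_{y\in\Gamma(x)}\omega_{xy},
\]
with $\omega_x=0$ if $\Gamma(x)$ is empty.

\begin{definition}[Counter rule]
At each arrival, $q_s^d$ increases by one for every $d$. At a tick of $x$, the peer selects a uniform neighbor with probability $1/(1+\omega_x)$, and otherwise a maximizer of $\omega_{xy}$. Let $y$ be the selected neighbor. For every $d\in\cR(y)$ with $q_x^d>q_y^d$, one token for $d$ moves from $x$ to $y$, and it is destroyed if $y=d$. As before, $y$ receives a uniform packet of $P_x\setminus P_y$, if there is one.
\end{definition}

The counters are now part of the state, and they are zero in the empty state.

\begin{proposition}\label{prop:counter}
On every overlay, the system under the counter rule is stable if $\lambda<\lambda^*$.
\end{proposition}

\subsection{Intuition behind the stability condition and its proof}

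The counters do not depend on which packets the peers hold, so the loop of Section~\ref{sec:mono} cannot form. To carry their tokens, they must select the links into each set $T$ of peers at a total rate of at least $\lambda$. This is not yet enough, because such a link might bring a packet that another member of $T$ already has. Here an analogue of the second observation of~\cite{AAJV} holds. For the set that lags most, in a suitably weighted sense, a random choice is almost never a duplicate, and so this set catches up.

\subsection{Proof of stability condition}

The counters form a Markov chain on their own. A \emph{cycle} runs from a time at which they are all zero to their first return to zero after the next arrival. For a nonempty set $T\subseteq V\setminus\{s\}$, let $S_T$ be the number of selections, during one cycle, of a link that enters $T$. Let $K$ be the number of arrivals in the cycle.

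\begin{lemma}\label{lem:tokens}
If $\lambda<\lambda^*$, the zero state of the counters can be reached from any state without arrivals, and a cycle has finite mean length. Moreover, $\E S_T>\E K$ for every $T$.
\end{lemma}

Let $Q_T$ be the number of packets held by no peer of $T$. For $0<\epsilon\le1/8$, put $\beta_j=1+\epsilon^{n-j}$, $\zeta=\epsilon^n$ and
\[
L=\max_T\ \beta_{|T|}Q_T.
\]
We call $T$ \emph{critical} if $\beta_{|T|}Q_T\ge(1-\zeta)L>0$. The following lemma is a quantitative form of the argument in~\cite{MTGR}.

\begin{lemma}\label{lem:critical}
Let $T$ be critical, $x\notin T$ and $y\in T$. Then $P_x\setminus P_y$ is not empty, and a uniform packet from it is held by no peer of $T$ with probability at least $1-8\epsilon$.
\end{lemma}

Together, the lemmas give $L$ a negative drift over a sufficiently large number of cycles, and this yields Proposition~\ref{prop:counter}.

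\section{Conclusion}\label{sec:conclusion}

Serving the most deprived neighbor is optimal on complete overlays and on trees, but this does not extend to overlays in between. In the worst case the rule loses a factor of order $n$, which is the most that any non-idling rule can lose. Deprivation does not distinguish a neighbor that would pass a packet on from one that would later receive it anyway. Counters that track destinations do make this distinction, and with them random forwarding achieves the capacity on every overlay.

Several questions remain. We have not optimized the constants, and our counterexamples have hundreds of peers. We do not know whether the most-deprived rule is optimal when links are two-way and all peers have the same capacity. Nor do we know whether some non-monotone rule can achieve $\lambda^*$ from the packet sets of the neighbors alone. Finally, our proof for the counter rule gives no useful bound on the delay.

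\appendix
\section*{Appendix}

We write $\cA$ for the generator and $C$ for constants that do not depend on the state. If a function $F$ has bounded jumps, then $\cA F^2\le2F\,\cA F+C$. We use Foster's criterion in the following form; see~\cite{Robert}. Suppose that a nonnegative function has finite drift everywhere, and drift at most $-\delta<0$ outside a finite set. Then the mean return time to that set is finite, and an irreducible chain with this property is positive recurrent.

\subsection*{A: Proofs of Section~\ref{sec:nonidling}}

\subsubsection*{Proof of Proposition~\ref{prop:suff}}

(i) Let $F=\sum_yQ_y$. An arrival increases $F$ by $n-1$ and a delivery decreases it by one. In a nonempty state, some packet is held by exactly the peers of a set $S\neq V$. Every $x\in S$ with an out-neighbor outside $S$ then makes a delivery at each tick. By~\eqref{eq:cap}, these peers have total capacity at least $\lambda^*$. Hence $\cA F\le(n-1)\lambda-\lambda^*<0$.

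(ii) Let $F_x=\sum_{y\in\Gamma(x)}Q_y$, and let $\delta>0$ be the minimum of $c_x-d_x\lambda$ over the peers with $d_x\ge1$. Fix a spanning tree rooted at $s$, in which $x$ has parent $p(x)$ and depth $j(x)$. If $x$ has a useful packet for some neighbor, then $\cA F_x\le-\delta$. Otherwise $P_x\subseteq P_y$ for all $y\in\Gamma(x)$. In that case $F_x\le nQ_x\le nF_{p(x)}$ if $x\ne s$, and $F_x=0$ if $x=s$. With $\bar c=\max_xc_x$, in both cases
\[
\cA F_x^2\le-2\delta F_x+2n\bar c\,F_{p(x)}\mathbf 1_{\{x\ne s\}}+C.
\]
Take $\beta=\delta/(2n^2\bar c)$. Since a peer has at most $n$ children,
\[
\cA\sum_x\beta^{j(x)}F_x^2\le-\delta\sum_x\beta^{j(x)}F_x+C.
\]
As $Q_y\le F_{p(y)}$, the right-hand side is at most $-1$ outside a finite set.\qed

\subsection*{B: Proofs of Section~\ref{sec:mono}}

\subsubsection*{Proof of Lemma~\ref{lem:doob}}

By Doob's inequality, the probability that $|M(t)|>\epsilon\tau$ for some $t$ with $2^jR\le\tau\le2^{j+1}R$ is at most $\gamma2^{j+1}R/(\epsilon2^jR)^2$. Sum over $j\ge0$.\qed

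\subsubsection*{Proof of Lemma~\ref{lem:gap}}

The backlog $Q_u$ is a single-server queue that starts empty. Therefore $Q_u(t)$ is the maximum, over $r\le t$, of the number of arrivals in $(r,t]$ minus the number of ticks of $s$ in $(r,t]$. Since $\lambda\le c_s$, on $\cE$ this is at most $4\epsilon\tau$. The source holds at least $(\lambda-\epsilon)\tau$ packets, and so
\begin{equation}\label{eq:supply}
A\ge(\lambda-5\epsilon)\tau.
\end{equation}

\emph{Deliveries to the relays.} Let $a_i$ be the number of packets sent over the shortcut $u\to v_i$. Since $\sum_ia_i\le N_u$, at least $k/2$ indices satisfy $a_i\le2N_u/k$. Any other packet at $v_i$ has passed through $w$, and all packets below $u$ have passed through $u$. For these indices, therefore,
\[
X_{uv_i}\ge A-W-2N_u/k,\qquad\text{while}\qquad X_{uz}=A-Z.
\]
When the first inequality in~\eqref{eq:exc} holds, at least $k/2$ neighbors of $u$ are thus strictly more deprived than $z$. Monotonicity gives $p_{uz}\le2/k$. The number $\bar Z(t)$ of exceptional deliveries to $z$ hence has intensity at most $2/k$, and on $\cE$ it is at most $2t/k+\epsilon\tau$.

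Just after a delivery to $z$ that is not exceptional, $Z\le W+2N_u/k+1$. Consider the last such delivery up to time $t$, or time $0$ if there is none. Since $W$ and $N_u$ are nondecreasing,
\[
Z(t)\le W(t)+\frac{2N_u(t)}k+1+\bar Z(t)\le W(t)+\Big(\frac4k+3\epsilon\Big)\tau.
\]
Here we used $N_u(t)\le(1+\epsilon)\tau$, $k\ge2$ and $1\le\epsilon\tau$. The same argument gives the same bound for $H(t)$.

\emph{Deliveries to $w$.} Let $b_i$ be the number of packets sent over $z\to y_i$. Any other packet at $y_i$ has passed through $h$. Hence
\begin{equation}\label{eq:y}
|P_z\cap P_{y_i}|\le I+b_i,
\end{equation}
so that $X_{zy_i}\ge Z-I-b_i$, whereas $X_{zw}=Z-W$. At least $k/2$ indices satisfy $b_i\le2N_z/k$. When the third inequality in~\eqref{eq:exc} holds, we thus have $p_{zw}\le2/k$. As $I$ is nondecreasing, the argument above gives $W(t)\le I(t)+(4/k+3\epsilon)\tau$.

Adding the two bounds, with $\epsilon=1/(6k)$, gives $\max(Z,H)\le I+9\tau/k$.\qed

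\subsubsection*{Proof of Lemma~\ref{lem:overlap}}

The bound holds at time $0$, and it can only fail at a delivery to a relay. We argue by induction over these deliveries. Let one occur at time $t$, and assume the bound on $[0,t)$.

Consider any delivery to a relay at a time $r\le t$. Just before it, the sender holds at least $56(r+R)/k$ packets and the receiver at most $20(r+R)/k$. The packet is therefore drawn from at least $36(r+R)/k$ candidates. At most $\max(Z,H)-I\le9(r+R)/k$ of them are held by the other relay, so $\pi\le1/4$. Since $M_I$ is small,
\[
I(t)\le\frac{Z(t)+H(t)}4+\frac\tau k\le\frac12\Big(I(t)+\frac{9\tau}k\Big)+\frac\tau k.
\]
Thus $I(t)\le11\tau/k$, and $\max(Z(t),H(t))\le20\tau/k$.\qed

\subsubsection*{Proof of Proposition~\ref{prop:mono}}

Take $\epsilon=1/(6k)$ and $R$ so large that $\mathbb P(\cE)>0$. The only in-neighbor of the relays is $u$, and on $\cE$ we have $A\ge(\lambda-5\epsilon)\tau\ge56\tau/k$. Lemmas~\ref{lem:gap} and~\ref{lem:overlap} give $Z\le20\tau/k$ and $Q_z\ge36\tau/k>0$ for all $t$. The initial state is reached from the empty state by $\lceil\lambda R\rceil$ arrivals followed by as many ticks of $s$. Hence the chain is transient.\qed

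\subsection*{C: Proofs of Section~\ref{sec:sparse}}

\subsubsection*{Proof of Lemma~\ref{lem:lag}}

We work on $\cE'$. Call a peer $x$ \emph{$\delta$-regular} if
\[
|P_x(t)|-|P_x(r)|\le2(t-r)+\delta\tau\qquad\text{for all }r\le t.
\]
The roots $u$ and $z$ receive packets only at ticks of their in-neighbors, whose total capacity is $2$ in both cases. So both are $2k\epsilon$-regular.

Let $x$ be a $\delta$-regular internal peer of one of the two trees. Its children receive packets from $x$ only. The sum $F_x=\sum_{y\in\Gamma(x)}X_{xy}$ starts at zero, increases by two when $x$ receives a packet, and decreases by one at each tick of $x$ while it is positive. As $c_x=4$,
\[
F_x(t)=\max_{r\le t}\Big[2\big(|P_x(t)|-|P_x(r)|\big)-\big(N_x(t)-N_x(r)\big)\Big]\le(2\delta+2\epsilon)\tau.
\]
During $(r,t]$, a child of $x$ receives at most $F_x(r)$ packets more than $x$ does. It is therefore $(3\delta+2\epsilon)$-regular. By induction on the depth, every $F_x$ is at most a constant times $\epsilon\tau$. Sum these bounds along the path from the root to a leaf.\qed

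\subsubsection*{Proof of Lemma~\ref{lem:gap2}}

The bound~\eqref{eq:supply} holds as before, since $\lambda\le c_s$. By Lemma~\ref{lem:lag}, each $u_i$ holds at least $(\lambda-(5+C_k)\epsilon)\tau$ packets. This is at least $56\tau/k$ for small $\epsilon$.

Just before a delivery from $u_i$ to $z$, the most-deprived rule gives
\[
A-Z\ \ge\ X_{u_iz}\ \ge\ X_{u_iv_i}\ \ge\ A-C_k\epsilon\tau-W-N_{u_i}.
\]
The last step holds because a packet at $v_i$ came either through $w$ or at a tick of $u_i$. We have $N_{u_i}(t)\le(2/k+\epsilon)\tau$. Considering the last delivery to $z$ up to time $t$, we obtain
\[
Z(t)\le W(t)+\big(2/k+(C_k+2)\epsilon\big)\tau,
\]
and likewise for $H(t)$.

Both $P_{z_i}$ and $P_w$ are subsets of $P_z$, and a packet at $y_i$ came either through $h$ or at a tick of $z_i$. Just before a delivery from $z_i$ to $w$, therefore,
\[
Z-W\ \ge\ X_{z_iw}\ \ge\ X_{z_iy_i}\ \ge\ Z-C_k\epsilon\tau-I-N_{z_i}.
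\]
This gives $W(t)\le I(t)+(1/k+(C_k+2)\epsilon)\tau$. For small $\epsilon$, the two bounds add up to $\max(Z,H)\le I+9\tau/k$.\qed

\subsubsection*{Proof of Proposition~\ref{prop:sparse}}

Fix $\epsilon\le1/k$ as in Lemma~\ref{lem:gap2}, and take $R$ so large that $\mathbb P(\cE')>0$. The initial state is reachable from the empty one, through arrivals and ticks of $s$ and of the internal peers of the tree of $u$. On $\cE'$, Lemma~\ref{lem:overlap} gives $Q_z\ge36\tau/k$ for all $t$. So the most-deprived rule is unstable.

Under the blind rule, peer $y\ne s$ is selected at the total rate $\sum_{x\to y}c_x/d_x$. This equals $2/3$ for the relays and $1/2$ for $w$, and it is at least $2$ for all other peers. A selection of $y$ by $x$ results in a delivery whenever $Q_y>Q_x$. With $\delta=1/2-\lambda$, we get
\[
\cA Q_y^2\le-2\delta Q_y+8\sum_{x\to y}Q_x+C.
\]
Let $j(y)$ be the rank of $y$ in a topological order, and recall that $Q_s=0$. For $\beta=\delta/(8n)$, the function $\sum_y\beta^{j(y)}Q_y^2$ has drift at most $-\delta\sum_y\beta^{j(y)}Q_y+C$. Foster's criterion applies.\qed

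\subsection*{D: Proofs of Section~\ref{sec:counter}}

\subsubsection*{Proof of Lemma~\ref{lem:tokens}}

Every link has a positive probability of being selected in every state. Among the peers that hold a token for $d$, take one that is closest to $d$. The next peer on a shortest path to $d$ holds no such token, so selecting that link moves a token closer to $d$. Without arrivals no tokens are created. Repeating this step thus removes all tokens for $d$, and then those for each other destination in turn.

Let $\Phi=\sum_{x,d}(q_x^d)^2$. A selection of the link $(x,y)$ changes $\Phi$ by at most $-2\omega_{xy}+2n$. The link selected by $x$ has mean weight at least $\omega_x^2/(1+\omega_x)\ge\omega_x-1$. Therefore
\[
\cA\Phi\le2\lambda\sum_dq_s^d-2\sum_xc_x\omega_x+C.
\]
We bound the last sum in two ways. Let $(c_{xy})$ be an optimal split in~\eqref{eq:cap}. By the max-flow min-cut theorem, for each $d$ there is a flow $f^d\le c$ of value $\lambda^*$ that is a sum of simple paths from $s$ to $d$. It only uses links $(x,y)$ with $d\in\cR(y)$. Hence
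\[
\sum_xc_x\omega_x\ \ge\ \sum_{x,y}c_{xy}\omega_{xy}\ \ge\ \sum_d\sum_{x,y}f^d_{xy}(q_x^d-q_y^d)\ =\ \lambda^*\sum_dq_s^d.
\]
Next, summing the differences of $q^d$ along a simple path from any peer to $d$ gives $\sum_xc_x\omega_x\ge\underline c\,\max_{x,d}q_x^d$, where $\underline c=\min_xc_x$. Combining the two bounds with weights $\lambda/\lambda^*$ and $1-\lambda/\lambda^*$, we find
\[
\cA\Phi\le-2(1-\lambda/\lambda^*)\,\underline c\,\max_{x,d}q_x^d+C.
\]
So the counters are positive recurrent, and a cycle has finite mean length.

Fix $d\in T$. Each of the $K$ tokens for $d$ created in a cycle enters $T$ during that cycle, and a selection moves at most one of them. Selections made before the first arrival move none, and with positive probability one of those enters $T$. Thus $S_T\ge K$, with strict inequality with positive probability. Both means are finite.\qed

\subsubsection*{Proof of Lemma~\ref{lem:critical}}

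Let $j=|T|$ and $a=\epsilon^{n-j}$, so that $\zeta\le a\le\epsilon$. Since $T$ is critical,
\[
Q_T\ge\frac{1-\zeta}{1+a}L\ge(1-2a)L.
\]
By the definition of $L$, we have $Q_y\le L$ and
\[
Q_{T\cup\{x\}}\le\frac L{1+a/\epsilon}\le\Big(1-\frac a{2\epsilon}\Big)L.
\]
For $x=s$ the left-hand side is zero, so the bound holds in that case too.

The packets held by $x$ and by no peer of $T$ all belong to $P_x\setminus P_y$. Their number is
\[
Q_T-Q_{T\cup\{x\}}\ge\Big(\frac a{2\epsilon}-2a\Big)L\ge\frac{aL}{4\epsilon}>0.
\]
The remaining packets of $P_x\setminus P_y$ are missing at $y$ but present elsewhere in $T$. There are at most $Q_y-Q_T\le2aL$ of them. They therefore form a fraction of at most $8\epsilon$.\qed

\subsubsection*{Proof of Proposition~\ref{prop:counter}}

The empty state is reachable from every state: first remove the tokens, as in Lemma~\ref{lem:tokens}, and then deliver the remaining packets. By the same lemma, we can fix $\epsilon\le1/8$ such that $(1-8\epsilon)\E S_T>\E K$ for all $T$.

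Start with zero counters and $L(0)=\ell$, and let $\sigma$ be the end of the $m$-th cycle. Let $\nu$ be the total number of arrivals and ticks in $[0,\sigma]$. Let $D_T$ be the number of arrivals in $[0,\sigma]$ minus $1-8\epsilon$ times the number of selections of links entering $T$. The joint law of $\nu$ and $(D_T)_T$ does not depend on the packets. Moreover, $\E\nu$ is a constant times $m$, $|D_T|\le\nu$, and $D_T$ is a sum of $m$ i.i.d.\ integrable terms with negative mean.

For each selection of a link entering $T$, take the indicator that it decreases $Q_T$ and subtract its conditional mean. Let $M_T$ be the sum of these martingale differences up to time $\sigma$. Then $\E M_T^2\le\E\nu$.

Each arrival or tick changes every $\beta_{|T|}Q_T$ by at most $2$. Consider the event $\{\nu\le\zeta\ell/16\}$, on which these quantities move by at most $\zeta\ell/8$ during $[0,\sigma]$.
\begin{itemize}
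\item A set with $\beta_{|T|}Q_T(0)<(1-\zeta/2)\ell$ does not attain the maximum at time $\sigma$, since $L(\sigma)\ge(1-\zeta/8)\ell$.
\item Any other set is critical throughout $[0,\sigma]$, since $1-5\zeta/8\ge(1-\zeta)(1+\zeta/8)$. For such a set, Lemma~\ref{lem:critical} gives $Q_T(\sigma)-Q_T(0)\le D_T+|M_T|$.
\end{itemize}
On this event we thus have $L(\sigma)-\ell\le\max_T\beta_{|T|}(D_T+|M_T|)$. Outside it we use $L(\sigma)-\ell\le2\nu$. Altogether,
\[
\E[L(\sigma)-\ell]\le\E\max_T\beta_{|T|}D_T+2^{n+1}\sqrt{\E\nu}+4\,\E\big[\nu\,\mathbf 1_{\{\nu>\zeta\ell/16\}}\big].
\]
By the law of large numbers in $L^1$, the first term divided by $m$ converges to a negative limit. The second term is $O(\sqrt m)$. Fix $m$ such that their sum is at most $-2$, and then $\ell_0$ such that the third term is at most $1$ for $\ell>\ell_0$.

The states with zero counters and $L\le\ell_0$ form a finite set. By Foster's criterion, the chain observed every $m$ cycles returns to this set in a finite mean number of steps. The durations of the steps are i.i.d.\ with finite mean, so by Wald's identity the mean return time in continuous time is finite as well. Hence the system is stable.\qed

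\end{document}
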